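\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\mydef[1]{{\bf #1}}
\newcommand\rook[1]{{\tt rook}(#1)}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathfrak G}
\newcommand{\K}{\mathcal K}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\raj}{raj}
\DeclareMathOperator{\codim}{codim}

\title[Degrees of stable Grothendieck polynomials]{Degrees of stable Grothendieck polynomials and regularity of Kazhdan-Lusztig varieties}
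\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the degree of the stable Grothendieck polynomial of an arbitrary permutation in any number of variables. The degree is the generic rank of an explicit matrix built from the Rothe diagram, and it has a closed form in terms of rook placements when there are enough variables. This is a case of a formula for the degree of the $K$-polynomial of any type A Kazhdan-Lusztig variety, in any positive grading coming from the torus. The proof realizes every double Grothendieck polynomial as the multidegree of an irreducible variety. We deduce the Castelnuovo-Mumford regularity of every Kazhdan-Lusztig variety in the cell of a $321$-avoiding permutation, and a closed formula for the regularity of every equioriented type A quiver locus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

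The \emph{Grothendieck polynomials} of Lascoux and Sch\"utzenberger \cite{LS82} represent structure sheaves of Schubert varieties in K-theory. We will need their double version. Let $\partial_i=(1-s_i)/(x_i-x_{i+1})$, where $s_i$ swaps $x_i$ and $x_{i+1}$, and let $w_0$ be the longest element of $S_n$. The \mydef{double Grothendieck polynomials} are determined by
\[
\G_{w_0}(\mathbf x;\mathbf y)=\prod_{i+j\le n}(x_i+y_j-x_iy_j),\qquad
\G_{ws_i}=\partial_i\big((1-x_{i+1})\G_w\big)\ \text{ if } w_i>w_{i+1}.
\]
Put $\G_w(\mathbf x)=\G_w(\mathbf x;\mathbf 0)$. The \mydef{stable Grothendieck polynomial} \cite{FK94,Bu02} in $k$ variables is the symmetric polynomial
\[
G_w(x_1,\ldots,x_k)=\G_{1^k\times w}(x_1,\ldots,x_k,0,\ldots,0),
\]
where $1^k\times w=1\,\cdots\,k\ (k+w_1)\,\cdots\,(k+w_n)$. If $w$ is Grassmannian with descent at $k$, it equals $\G_w(\mathbf x)$.

In the Grassmannian case, Rajchgot, Ren, Robichaux, St.~Dizier and Weigandt \cite{RRRSW} found the degree of this polynomial and used it to compute the \emph{Castelnuovo-Mumford regularity} of Grassmannian matrix Schubert varieties. They also observed that degrees of specializations of double Grothendieck polynomials control the regularity of the \emph{Kazhdan-Lusztig varieties} $X_{v,w}$, the intersections of Schubert varieties with opposite cells.

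The degree of $\G_w(\mathbf x)$ has since been found for vexillary and $1432$-avoiding $w$ in \cite{RRW}, and for all $w$ by Pechenik, Speyer and Weigandt \cite{PSW}; see also \cite{DMS,PY}, and \cite{Chou} for the skew-symmetric analogue. These results do not give the degrees of the specializations, since top-degree terms can vanish or cancel. The regularity of $X_{v,w}$ was computed in \cite{RRW} for patches of Grassmannian Schubert varieties. When $v$ and $w$ both avoid $321$, Robichaux \cite{Ro} expresses it as a maximum over excited diagrams, and gives an algorithm for a lower bound which is exact on a subclass containing the two-sided mixed ladder determinantal varieties.

In this paper, we place no restriction on $v$ or $w$. Our main result, Theorem~\ref{thm:main}, computes the degree of the $K$-polynomial of $X_{v,w}$, in any positive grading coming from the torus, from the ranks of explicit linear maps. It has three consequences.

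\begin{enumerate}
\item For every $w$ and $k$ with $G_w(x_1,\ldots,x_k)\ne0$, the degree of this polynomial is the dimension of the set of products $A\alpha$, where $A$ is a $k\times n$ matrix and $\alpha$ is supported on the Rothe diagram $D=D(w)$ (Theorem~\ref{thm:stable}). Let $\rook D$ be the largest number of nonattacking rooks that fit in $D$. For $k\ge\rook D$ we obtain
\[
\deg G_w(x_1,\ldots,x_k)=\ell(w)+k\cdot\rook D-\sum_{i=1}^n\big(\rook D-\rook{D^{(i)}}\big),
\]
where $D^{(i)}$ is $D$ with the columns that meet row $i$ deleted (Theorem~\ref{thm:rook}). The Grassmannian case is the main theorem of \cite{RRRSW}.
\item If $v$ avoids $321$ and $w\le v$ is arbitrary, the regularity of $X_{v,w}$ is the rank of a single linear map (Corollary~\ref{cor:reg}).
\item The regularity of an equioriented type A quiver locus is a sum of Rajchgot indices, one for each arrow, minus the codimension (Theorem~\ref{thm:quiver}).
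\end{enumerate}
Theorems~\ref{thm:rook} and~\ref{thm:quiver} are closed combinatorial formulas. The others are generic ranks. They are evaluated by Gaussian elimination at a general point, with no search through pipe dreams.

The main tool is Theorem~\ref{thm:mdeg}. It says that a double Grothendieck polynomial, which is by origin a K-theory class, is also the \emph{cohomology} class of an irreducible variety of matrices decorated with kernel vectors. The closest earlier result we know is due to Nguyen-Dang and Wang \cite{NW}. Using Chern classes on Bott-Samelson towers, they realize normalized, homogenized single Grothendieck polynomials as volume polynomials, so that their supports are algebraic polymatroids. Cid-Ruiz \cite{CR} then proved that the supports of the double polynomials are $M^\natural$-convex. Our variety is explicit and carries both sets of variables, which allows us to restrict it to opposite cells. We compute its class by the cutting and sweeping method of Joseph and Hotta \cite{Jo,Ho}, as used for instance in \cite{KZ}. The principle that a multidegree records the dimensions of coordinate projections is that of \cite{CCLMZ}.

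\section{Background on Permutations and Multidegrees}\label{sec:background}

We work over $\C$ and use \cite[Chapters 8 and 15]{MS} as a reference. We identify $w\in S_n$ with the matrix whose $1$'s are in positions $(i,w_i)$. Its \mydef{Rothe diagram} and \mydef{rank function} are
\[
D(w)=\{(i,j)\mid j<w_i,\ i<w^{-1}_j\},\qquad r_w(p,q)=|\{i\le p\mid w_i\le q\}|.
\]
The length of $w$ is $\ell(w)=|D(w)|$, and $w\le u$ in \mydef{Bruhat order} if and only if $r_w\ge r_u$. For a set $D$ of positions, $\C^D$ is the space of matrices supported on $D$.

Let $B_-,B_+\subseteq GL_n$ be the lower and upper triangular subgroups, with Lie algebras $\mathfrak b_-,\mathfrak b_+$. The \mydef{matrix Schubert variety} $X_w=\overline{B_-wB_+}\subseteq\Mat_n$ has codimension $\ell(w)$. It consists of the matrices whose northwest $p\times q$ submatrix has rank at most $r_w(p,q)$ for all $p,q$ \cite{Fu}. There are finitely many $B_-\times B_+$-orbits on $\Mat_n$. Each contains the northwest $n\times n$ corner of some $u\in S_{2n}$ whose length is the codimension of the orbit.

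It is convenient to change variables. Set
\[
\K_w(\xi;\eta)=\G_w(1-\xi;\,1-\eta^{-1}),\qquad
F_w(\xi;\eta)=(-1)^{\ell(w)}\,\K_w(\xi;\eta)\prod_{j=1}^n\eta_j^{\,n-j}.
\]
Then $\K_w$ is homogeneous of degree $0$. With $\partial_i$ now acting on the $\xi$ variables, the recursion of Section~\ref{sec:intro} becomes
\begin{equation}\label{eq:rec}
F_{w_0}=\prod_{i+j\le n}(\xi_i-\eta_j),\qquad F_{ws_i}=\partial_i(\xi_{i+1}F_w)\ \text{ if }w_i>w_{i+1}.
\end{equation}

Suppose a torus acts on an affine space, with each coordinate $x$ having a weight $\wt(x)$, written additively. An irreducible invariant subvariety $Z$ has a \mydef{multidegree} $[Z]$, which is its equivariant cohomology class. We use three standard facts.
\begin{enumerate}
\item[(M1)] If $f$ is homogeneous and not identically zero on $Z$, then $\wt(f)[Z]=\sum_C \operatorname{ord}_C(f)[C]$, summed over the components $C$ of $Z\cap\{f=0\}$.
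\item[(M2)] Fix a term order. The radical of the initial ideal of $Z$ is the Stanley-Reisner ideal of a simplicial complex, the \mydef{initial complex}, all of whose facets have $\dim Z$ elements \cite{KS}. There are positive integers $m_\Phi$, indexed by the facets $\Phi$, with $[Z]=\sum_\Phi m_\Phi\prod_{x\notin\Phi}\wt(x)$.
\item[(M3)] Let $P$ be the group generated by $B_-$ and $s_i$, acting on $\Mat_n\times\C^N$ by left multiplication on the first factor. Let $\xi_1,\ldots,\xi_n$ be the weights of the rows, and allow a further torus commuting with $P$. If $C$ is irreducible and invariant under $B_-$ and this torus, then $\partial_i[C]=d\,[P\cdot C]$. Here $d$ is the degree of $P\times^{B_-}C\to P\cdot C$ when $\dim P\cdot C=\dim C+1$, and $d=0$ otherwise. See \cite{Jo} or \cite[Section 6]{Br}.
\end{enumerate}

\section{Double Grothendieck Polynomials as Multidegrees}\label{sec:kernel}

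Let $\n$ be the space of strictly upper triangular $n\times n$ matrices. Let $B_-\times B_+$ act on $\Mat_n\times\n$ by
\[
(b_-,b_+)\cdot(g,\sigma)=(b_-gb_+^{-1},\ b_+\sigma).
\]
The diagonal torus gives the weights $\wt(g_{ij})=\xi_i-\eta_j$ and $\wt(\sigma_{jq})=\eta_j$. Thus the entry $(g\sigma)_{pq}$ has weight $\xi_p$.

\begin{definition}\label{def:Z}
For $w\in S_n$, let
\[
W_w=\{(g,\sigma)\in X_w\times\n\ \mid\ (g\sigma)_{pq}=0\text{ whenever }p\le w^{-1}_q\}.
\]
Let $Z_w^\circ$ be the part of $W_w$ with $g\in B_-wB_+$. Its closure $Z_w$ is the \mydef{kernel variety} of $w$.
\end{definition}

All three sets are invariant under $B_-\times B_+$. The equations say that column $w_p$ of $\sigma$ lies in the kernel of the northwest $p\times(w_p-1)$ submatrix of $g$. The fiber over $g=w$ consists of the $\sigma$ supported on
\begin{equation}\label{eq:fiber}
\{(j,q)\mid j<q,\ w^{-1}_j>w^{-1}_q\}.
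\end{equation}
Hence $Z_w^\circ$ is a vector bundle of rank $\ell(w)$ over $B_-wB_+$, and $Z_w$ is irreducible of dimension $n^2$.

\begin{lemma}\label{lem:small}
We have $\dim(W_w\setminus Z_w^\circ)<n^2$.
\end{lemma}

\begin{proof}
Take an orbit in $X_w$ other than $B_-wB_+$. Let $N=2n$, and let $u\in S_N$ be attached to the orbit as in Section~\ref{sec:background}. Regard $w$ as an element of $S_N$. Then $r_u\le r_w$ and $u\ne w$. The orbit has dimension $n^2-\ell(u)$, and the fibers of $W_w$ over it have dimension at most
\[
e=\sum_{p=1}^{N}\big(w_p-1-r_u(p,w_p-1)\big)=\binom N2-\sum_{i=1}^N|\{p\ge i\mid w_p>u_i\}|.
\]
It suffices to show that $e<\ell(u)$. We have
\[
\ell(u)=\binom N2-\sum_{i=1}^N|\{p\ge i\mid u_p>u_i\}|.
\]
Moreover, $|\{p\ge i\mid w_p>q\}|=N-(i-1)-q+r_w(i-1,q)$, and likewise for $u$. Therefore
\[
\ell(u)-e=\sum_{i=1}^N\big(r_w(i-1,u_i)-r_u(i-1,u_i)\big),
\]
a sum of nonnegative terms. Let $q$ be least with $w^{-1}_q\ne u^{-1}_q$. Since $r_w\ge r_u$, we must have $w^{-1}_q<u^{-1}_q$. The term with $i=u^{-1}_q$ is then equal to $1$.
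\end{proof}

\begin{theorem}\label{thm:mdeg}
For every $w\in S_n$, we have $[Z_w]=F_w(\xi;\eta)$.
\end{theorem}

\begin{proof}
The variety $X_{w_0}$ is cut out by $g_{ij}=0$ for $i+j\le n$. On it, the equations of Definition~\ref{def:Z} hold for every $\sigma$. So $Z_{w_0}=X_{w_0}\times\n$, which has multidegree $F_{w_0}$. Now suppose $w_i>w_{i+1}$ and let $u=ws_i$. By Equation~\eqref{eq:rec}, it remains to prove
\begin{equation}\label{eq:step}
[Z_u]=\partial_i\big(\xi_{i+1}[Z_w]\big).
\end{equation}

Let $P$ be as in (M3), and set
\[
W'=\{(g,\sigma)\in X_u\times\n\ \mid\ (g\sigma)_{pq}=0\text{ whenever }p\le\max(w^{-1}_q,u^{-1}_q)\}\subseteq W_u.
\]
None of these maxima equals $i$, and $X_u$ is $P$-invariant because $u_i<u_{i+1}$. Thus $W'$ is invariant under $P\times B_+$. The one equation of $W'$ which is not an equation of $W_u$ is $(g\sigma)_{i+1,u_i}=0$. At $g=u$ it reads $\sigma_{u_{i+1},u_i}=0$, which holds since $\sigma$ is upper triangular. Hence $Z_u\subseteq W'$.

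Consider the function $f=(g\sigma)_{i+1,w_i}$, of weight $\xi_{i+1}$. On $Z_w$, the entries of $g\sigma$ above it vanish, so $B_-\times B_+$ acts on $f$ by scalars. On the fiber over $g=w$, it is the coordinate $\sigma_{w_{i+1},w_i}$, which is free by \eqref{eq:fiber}. So $f$ is a nonzero linear form on every fiber of $Z_w^\circ$, and its zero scheme there is reduced and irreducible. This zero scheme is exactly the part of $W'$ over $B_-wB_+$. Call its closure $C_0$. By (M1),
\[
\xi_{i+1}[Z_w]=[C_0]+\sum_{C\ne C_0}\operatorname{ord}_C(f)[C].
\]
Each component here is $B_-\times B_+$-invariant, has dimension $n^2-1$, and lies in $W'$. The components $C\ne C_0$ have no points over $B_-wB_+$.

The set $O=B_-uB_+\cup B_-wB_+$ is a single $P\times B_+$-orbit, and $O\cap X_w=B_-wB_+$. So if $C\ne C_0$, then $P\cdot C$ has no points over $O$, and therefore lies in $W_u\setminus Z_u^\circ$. By Lemma~\ref{lem:small} and (M3), $\partial_i[C]=0$.

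Finally, let $(g,\sigma)\in Z_u^\circ$. Its preimages in $P\times^{B_-}C_0$ correspond to the cosets $B_-h\subseteq P$ with $(hg,\sigma)\in C_0$. As $W'$ is $P$-invariant, this condition just says that $hg\in B_-wB_+$. Such a coset exists because $g\in O$. To see that it is unique, restrict all rows to their first $w_i-1$ entries and work modulo the span of the first $i-1$ rows. Then rows $i$ and $i+1$ of $g$ span a line, while row $i$ of $hg$ must vanish. This determines the ratio $h_{ii}:h_{i,i+1}$, and hence the coset. So $P\cdot C_0=Z_u$, the degree in (M3) is $1$, and Equation~\eqref{eq:step} follows.
\end{proof}

\begin{example}
Let $w=132$. The equations $\sigma_{12}=(g\sigma)_{13}=(g\sigma)_{23}=0$ define the union of $Z_w$ and $\{\sigma=0\}$. So $[Z_w]=\eta_1\xi_1\xi_2-\eta_1^2\eta_2$. This agrees with $\K_{132}=1-\xi_1\xi_2/(\eta_1\eta_2)$.
\end{example}

\section{Castelnuovo-Mumford regularity of Kazhdan-Lusztig varieties}\label{sec:KL}

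\subsection{Restriction to an opposite cell}

For $v\in S_n$, let $\Omega_v=v+\C^{D(v)}$, with coordinates $z_{ij}$ for $(i,j)\in D(v)$. The \mydef{Kazhdan-Lusztig variety} $X_{v,w}=X_w\cap\Omega_v$ is empty unless $w\le v$. If $w\le v$, it is irreducible and Cohen-Macaulay of codimension $\ell(w)$ in $\Omega_v$, and $\Omega_v\cap B_-wB_+$ is dense in it (see \cite{WY}).

Let $T$ be the subtorus on which $\xi_i=\tau_{v_i}$ and $\eta_j=\tau_j$. It preserves $\Omega_v$, with $\wt(z_{ij})=\tau_{v_i}-\tau_j$. Write $\K_{v,w}(\tau)$ and $F_{v,w}(\tau)$ for the corresponding specializations of $\K_w$ and $F_w$.

Call $\mathbf a\in\mathbb Z_{\ge0}^n$ \mydef{positive for $v$} if $a_{v_i}>a_j$ for all $(i,j)\in D(v)$. For instance, $(1,2,\ldots,n)$ is positive for every $v$. Such an $\mathbf a$ grades $\C[X_{v,w}]$ by $\deg z_{ij}=a_{v_i}-a_j$. By \cite[Theorem~4.5]{WY}, the \mydef{$K$-polynomial}, that is, the numerator of the Hilbert series, is
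\[
\K_{v,w}(t^{\mathbf a})=\K_{v,w}(t^{a_1},\ldots,t^{a_n}).
\]
If every $z_{ij}$ has degree $1$, the Cohen-Macaulay property gives, as in \cite[Section 4]{RRRSW},
\begin{equation}\label{eq:reg}
\reg\C[X_{v,w}]=\deg\K_{v,w}(t^{\mathbf a})-\ell(w).
\end{equation}

Let $Z^\circ_{v,w}=Z_w^\circ\cap(\Omega_v\times\n)$, and let $Z_{v,w}$ be its closure. If $w\le v$, then $Z_{v,w}$ is irreducible of dimension $\ell(v)$.

\begin{proposition}\label{prop:slice}
If $w\not\le v$, then $F_{v,w}=0$. If $w\le v$, then $F_{v,w}$ is the multidegree of $Z_{v,w}$ in $\Omega_v\times\n$. Moreover, $Z_{v,w}^\circ$ is smooth, with tangent space at $(g,\sigma)$ equal to
\begin{equation}\label{eq:tangent}
L_{g,\sigma}=\{(\dot g,\dot\sigma)\in L_g\times\n\ \mid\ (\dot g\sigma+g\dot\sigma)_{pq}=0\text{ whenever }p\le w^{-1}_q\},
\end{equation}
where $L_g=\C^{D(v)}\cap(\mathfrak b_-g+g\mathfrak b_+)$ is the tangent space of $X_{v,w}$ at $g$.
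\end{proposition}

\begin{proof}
The equality $\C^{D(v)}+\mathfrak b_-g+g\mathfrak b_+=\Mat_n$ holds at $g=v$, by the definition of $D(v)$. The locus in $\Omega_v$ where it fails is closed and $T$-invariant. Since $T$ contracts $\Omega_v$ to $v$, that locus is empty. Hence the action map
\[
\mu:B_-\times B_+\times(\Omega_v\times\n)\longrightarrow\Mat_n\times\n
\]
is smooth. It is $T$-equivariant, with $T$ acting on $B_-\times B_+$ by conjugation. Preimages under a smooth map commute with closures and preserve reducedness, so $\mu^{-1}(Z_w)=B_-\times B_+\times Z_{v,w}$ as schemes. Pull back $[Z_w]$ along $\mu$ and restrict to the identity of $B_-\times B_+$. Theorem~\ref{thm:mdeg} then gives the first two claims.

Smoothness of $\mu$ also shows that $\Omega_v\cap B_-wB_+$ is smooth with tangent spaces $L_g$. The vector bundle $Z^\circ_{v,w}$ over it is smooth, and its tangent space is contained in $L_{g,\sigma}$. They are equal because $\dim L_{g,\sigma}\le\dim L_g+\ell(w)=\ell(v)$.
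\end{proof}

\subsection{The degree formula}

Fix $w\le v$, and fix $\mathbf a$ positive for $v$.

\begin{definition}
The \mydef{levels} of the coordinates on $\Omega_v\times\n$ are $\lev(z_{ij})=a_{v_i}$ and $\lev(\sigma_{jq})=a_j$. Let $\operatorname{pr}_s$ be the projection onto the coordinates of level at most $s$. Set
\[
d_s=\dim\operatorname{pr}_s(Z_{v,w}),\qquad n_s=|\{(i,j)\in D(v)\mid a_{v_i}\le s\}|.
\]
\end{definition}

By generic smoothness, $d_s$ is the rank of $\operatorname{pr}_s$ on the linear space \eqref{eq:tangent}, for general $(g,\sigma)\in Z^\circ_{v,w}$. For large $s$ we have $d_s=n_s=\ell(v)$.

\begin{theorem}\label{thm:main}
Let $w\le v$ be any permutations, and let $\mathbf a$ be positive for $v$. Then
\[
\deg\K_{v,w}(t^{\mathbf a})=\sum_{s\ge0}(d_s-n_s).
\]
Furthermore, $d_s-n_s$ is the degree of the Laurent polynomial $\K_{v,w}(\tau)$ in the set of variables $\{\tau_j\mid a_j>s\}$.
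\end{theorem}

\begin{proof}
Choose a lexicographic term order in which coordinates of higher level are larger. Let $\Delta$ be the initial complex of $Z_{v,w}$. The product of the weights of all the $\sigma_{jq}$ is $\prod_j\tau_j^{n-j}$. So Proposition~\ref{prop:slice} and (M2) give
\begin{equation}\label{eq:facets}
(-1)^{\ell(w)}\K_{v,w}(\tau)=\sum_{\Phi}m_\Phi\,\frac{\prod_{x\notin\Phi}\wt(x)}{\prod_{j<q}\wt(\sigma_{jq})},
\end{equation}
summed over the facets of $\Delta$. Let $\Phi_{\le s}$ be the set of elements of $\Phi$ of level at most $s$. In the variables $\{\tau_j\mid a_j>s\}$, the weight $\wt(x)$ has degree $1$ if $\lev(x)>s$, and degree $0$ otherwise. Both $\Phi$ and $D(v)$ have $\ell(v)$ elements. So the degree of the term of $\Phi$ in these variables is
\[
(\ell(v)-n_s)-(\ell(v)-|\Phi_{\le s}|)=|\Phi_{\le s}|-n_s.
\]
Substituting $\tau_j=t^{a_j}$ turns each $\wt(x)$ into a \emph{monic} polynomial of degree $\lev(x)$. Thus the leading terms in Equation~\eqref{eq:facets} cannot cancel, and
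\begin{equation}\label{eq:max}
\deg\K_{v,w}(t^{\mathbf a})=\max_\Phi\ \sum_{s\ge0}\big(|\Phi_{\le s}|-n_s\big).
\end{equation}

Let $\Delta_{\le s}$ be the restriction of $\Delta$ to the coordinates of level at most $s$. Our term order eliminates the other coordinates, so $\Delta_{\le s}$ is the initial complex of the irreducible variety $\overline{\operatorname{pr}_s(Z_{v,w})}$. By (M2), all its facets have $d_s$ elements. In particular $|\Phi_{\le s}|\le d_s$ for every $\Phi$. Conversely, take a facet of $\Delta_{\le0}$, extend it to a facet of $\Delta_{\le1}$, and so on. This yields a facet $\Phi$ with $|\Phi_{\le s}|=d_s$ for all $s$ at once. The first claim now follows from Equation~\eqref{eq:max}.

Let $\delta_s$ be the degree of $\K_{v,w}(\tau)$ in $\{\tau_j\mid a_j>s\}$. Equation~\eqref{eq:facets} shows that $\delta_s\le d_s-n_s$. Considering one monomial at a time shows that $\deg\K_{v,w}(t^{\mathbf a})\le\sum_{s\ge0}\delta_s$. By the first claim, all these inequalities are equalities.
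\end{proof}

\subsection{Cells of $321$-avoiding permutations}

When $v$ avoids $321$, the variety $X_{v,w}$ is homogeneous for the standard grading, whatever $w$ is. This class contains all matrix Schubert varieties, the varieties studied in \cite{RRW,Ro}, and all bipartite type A quiver loci \cite{KR}.

\begin{corollary}\label{cor:reg}
Suppose $v$ avoids $321$ and $w\le v$. Let $E=\{(p,q)\mid p\le w^{-1}_q,\ q\le v_p\}$, and let $(g,\sigma)$ be a general point of $Z_{v,w}^\circ$. Then $\reg\C[X_{v,w}]$ is the rank of the linear map
\[
\Psi:L_g\longrightarrow\C^E,\qquad \dot g\longmapsto\big((\dot g\sigma)_{pq}\big)_{(p,q)\in E}.
\]
\end{corollary}

\begin{proof}
Set $a_j=1$ if the value $j$ is a left-to-right maximum of $v$, and $a_j=0$ otherwise. If $(i,j)\in D(v)$, then $a_j=0$, and $a_{v_i}=1$ because $v$ avoids $321$. So $\mathbf a$ gives the standard grading. By Theorem~\ref{thm:main} and Equation~\eqref{eq:reg}, the regularity is $d_0-\ell(w)$.

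We compute the kernel of $\operatorname{pr}_0$ on $L_{g,\sigma}$. On this kernel, the rows $j$ of $\dot\sigma$ with $a_j=0$ vanish, so the equations in \eqref{eq:tangent} become
\[
(\dot g\sigma)_{pq}+\dot\sigma_{v_p,q}=0\qquad(p\le w_q^{-1}).
\]
If $a_{v_p}=0$, both terms are zero. If $a_{v_p}=1$ and $v_p\ge q$, the equation says that $(\dot g\sigma)_{pq}=0$. If $a_{v_p}=1$ and $v_p<q$, it determines $\dot\sigma_{v_p,q}$.

Every entry $\dot\sigma_{jq}$ with $a_j=1$ and $j<q$ is determined in this way. Indeed, for $p=w_q^{-1}$ we have $r_v(p,q-1)\le r_w(p,q-1)<p$. So one of $v_1,\ldots,v_p$ exceeds $j$, and the left-to-right maximum $j$ must come before it.

The kernel is therefore isomorphic to $\ker\Psi$. Since $\dim L_g=\ell(v)-\ell(w)$, we get $d_0=\ell(v)-\dim\ker\Psi=\ell(w)+\rank\Psi$.
\end{proof}

\begin{example}
Take $v=(b+1)\cdots(b+c)\,1\cdots b$, so that $\Omega_v$ is the space of $c\times b$ matrices $M$. Choose the Grassmannian $w$ for which $X_{v,w}=\{\rank M\le r\}$. Then $\sigma$ has $c-r$ nonzero columns, provided $r<b$, and their first $b$ entries are general vectors in $\ker M$. These span a space $H$ of dimension $\min\{b,c\}-r$. The tangent vectors $\dot M$ are the maps sending $\ker M$ into $\operatorname{im}M$, and $\ker\Psi$ consists of those that vanish on $H$. We recover the classical value $r(\min\{b,c\}-r)$ of the regularity.
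\end{example}

\section{Stable Grothendieck Polynomials}\label{sec:stable}

For stable Grothendieck polynomials, the projection in Theorem~\ref{thm:main} can be described by the Rothe diagram alone.

\begin{theorem}\label{thm:stable}
Let $w\in S_n$, and suppose $G_w(x_1,\ldots,x_k)\ne0$. Then
\[
\deg G_w(x_1,\ldots,x_k)=\dim\{A\alpha\ \mid\ A\in\Mat_{k\times n},\ \alpha\in\C^{D(w)}\}.
\]
Equivalently, the degree is the rank of the linear map $(\dot A,\dot\alpha)\mapsto\dot A\alpha+A\dot\alpha$ on $\Mat_{k\times n}\times\C^{D(w)}$, for general $A$ and $\alpha$.
\end{theorem}

\begin{proof}
Let $m=k+n$ and $u=1^k\times w^{-1}\in S_m\subseteq S_{m+k}$. Let $v=(k+1)\cdots(k+m)\,1\cdots k$, so that
\[
\Omega_v=\left\{\begin{bmatrix}M&I_m\\ I_k&0\end{bmatrix}\ \middle|\ M\in\Mat_{m\times k}\right\}.
\]
Take $a_j=0$ for $j\le k$ and $a_j=1$ for $j>k$. Since $\K_u$ is homogeneous of degree $0$, we may divide all its arguments by $t$. The polynomial $\G_u$ does not involve $x_i$ for $i>m$, and $\G_u(\mathbf x;\mathbf y)=\G_{u^{-1}}(\mathbf y;\mathbf x)$. Hence
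\[
\K_{v,u}(t^{\mathbf a})=\G_u(\mathbf 0;\underbrace{1-t,\ldots,1-t}_{k},0,\ldots,0)=G_w(1-t,\ldots,1-t).
\]
All coefficients of $G_w$ in a given degree have the same sign \cite{FK94}. So this polynomial is nonzero, of the same degree as $G_w(x_1,\ldots,x_k)$. By Proposition~\ref{prop:slice}, $u\le v$. By Theorem~\ref{thm:main}, the degree is the dimension of the image of $Z_{v,u}$ under $\operatorname{pr}_0$, the map which records the first $k$ rows of $\sigma$.

Let $\mathcal E$ be the irreducible variety of pairs $(h,\sigma)$, where $h$ is an $m\times(m+k)$ matrix whose left $m\times m$ block $h'$ satisfies $(h',\sigma)\in Z_u^\circ$, with $u$ regarded in $S_m$. Let $\mathcal E_0\subseteq\mathcal E$ be the part where $h=[M\ I_m]$. It is a vector bundle over a dense open subset of $X_{v,u}$. On $Z^\circ_{v,u}$, the columns of $\sigma$ after the $m$th vanish, by \eqref{eq:fiber}. So, after padding $\sigma$ with zeros, $Z_{v,u}$ is the closure of $\mathcal E_0$.

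Consider the open subset of $\mathcal E$ on which the right $m\times m$ block of $h$ has nonzero leading principal minors. It contains $\mathcal E_0$, so it is dense. By $LU$ factorization, each of its points is moved into $\mathcal E_0$ by some $(b_-,b_+)$ with $b_+=\operatorname{diag}(I_k,*)$. This does not change the first $k$ rows of $\sigma$. Thus $\operatorname{pr}_0(Z_{v,u})$ and $\operatorname{pr}_0(\mathcal E)$ have the same closure.

The matrices $\sigma$ occurring in $\mathcal E$ are the products $b_+\sigma_0$, with $b_+\in GL_m$ upper triangular and $\sigma_0$ in the fiber over $u$. By \eqref{eq:fiber}, $\sigma_0$ is an arbitrary matrix supported on
\[
\{(k+i,k+j)\mid i<j,\ w_i>w_j\}.
\]
Moving the entry $(k+i,k+j)$ to position $(i,w_j)$ identifies $\sigma_0$ with an arbitrary $\alpha\in\C^{D(w)}$. Up to zero columns and the order of the columns, the first $k$ rows of $b_+\sigma_0$ form $A\alpha$, where $A$ is the northeast $k\times n$ block of $b_+$. This block is arbitrary, which proves the first claim. The second is generic smoothness.
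\end{proof}

The linear map in Theorem~\ref{thm:stable} has rank at most $kn$, and its entries are linear in $(A,\alpha)$. Choose the entries of $A$ and $\alpha$ independently and uniformly from $\{1,\ldots,2kn\}$. The resulting rank never exceeds the degree, and by the Schwartz-Zippel lemma it equals the degree with probability at least $1/2$. So the degree can be computed in randomized polynomial time for all $w$ and $k$. We now evaluate it in closed form for $k$ not too small.

\begin{definition}
For a set $D$ of positions, the \mydef{rook number} $\rook D$ is the largest size of a subset with no two elements in the same row or column. Let $D_i=\{j\mid(i,j)\in D\}$, and let $D^{(i)}$ be obtained from $D$ by deleting all columns $j\in D_i$.
\end{definition}

A general matrix in $\C^D$ has rank $\rook D$, as one sees by expanding its minors. The dimension count in the next proof is of the kind used by Marcott \cite{Ma} for row spaces of matrices with prescribed support.

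\begin{theorem}\label{thm:rook}
Let $w\in S_n$ and $D=D(w)$. If $k\ge\rook D$ and $G_w(x_1,\ldots,x_k)\ne0$, then
\[
\deg G_w(x_1,\ldots,x_k)=\ell(w)+k\cdot\rook D-\sum_{i=1}^n\big(\rook D-\rook{D^{(i)}}\big).
\]
\end{theorem}

\begin{proof}
Let $\nu=\rook D$, and let $R$ be the set of rows used by a placement of $\nu$ rooks. Let $\alpha\in\C^D$ be general, with row space $U$. The rows of the submatrix $\alpha_R$ are a basis of $U$. Let $U_i=U\cap\C^{D_i}$. It is the kernel on $U$ of the projection that forgets the coordinates in $D_i$, so
\begin{equation}\label{eq:Ui}
\dim U_i=\nu-\rook{D^{(i)}}.
\end{equation}

By Theorem~\ref{thm:stable}, the degree is the dimension of the image of $(A,\alpha_R)\mapsto A\alpha_R$, where now $A\in\Mat_{k\times\nu}$. As $k\ge\nu$, the product $A\alpha_R$ has row space $U$ for general $A$. A point $(A',\alpha_R')$ of the same fiber is therefore given by a basis of $U$ with one vector from $U_i$ for each $i\in R$, since this basis determines $A'$. So the general fiber is a nonempty open subset of $\prod_{i\in R}U_i$, and the degree is
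\[
k\nu+\sum_{i\in R}\big(|D_i|-\dim U_i\big).
\]

If $i\notin R$, then row $i$ of $\alpha$ lies in $U$, although it is a general vector of $\C^{D_i}$ chosen independently of $\alpha_R$. Hence $U_i=\C^{D_i}$, and we may extend the sum over all $i$. Now apply Equation~\eqref{eq:Ui} and $\sum_i|D_i|=\ell(w)$.
\end{proof}

\begin{example}
If $w$ has no descent after position $k$, then $D=D(w)$ lies in the first $k$ rows, and Theorem~\ref{thm:rook} reads
\[
\deg G_w(x_1,\ldots,x_k)=\ell(w)+\sum_{i=1}^k\rook{D^{(i)}}.
\]
For Grassmannian $w$, the diagram is a Young diagram $\lambda$ up to permuting rows and columns. The rook number of a Young diagram is the side of the largest staircase it contains, so this is the formula of \cite{RRRSW}. For their example $\lambda=(10,10,9,7,7,2,1)$, it gives $46+(0+0+1+3+3+5+6)=64$.
\end{example}

\begin{example}
The permutation $w=3152746$ is not vexillary. The nonempty rows of its diagram are $D_1=\{1,2\}$, $D_3=\{2,4\}$ and $D_5=\{4,6\}$. Here $\rook D=3$, and $\rook{D^{(i)}}=2$ for $i=1,3,5$. So the degree is $3k+3$ for $k\ge3$. The row space of $\alpha$ is a general hyperplane in $\C^4$. Thus for $k=2$ the products $A\alpha$ are dense in the $2\times4$ matrices, and Theorem~\ref{thm:stable} gives degree $8$. This shows that the hypothesis $k\ge\rook D$ in Theorem~\ref{thm:rook} cannot be dropped.
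\end{example}

\section{On the regularity of equioriented quiver loci}\label{sec:quiver}

Our last application uses Theorem~\ref{thm:main} with many levels. Consider sequences of linear maps
\[
V_0\xrightarrow{\ \phi_1\ }V_1\xrightarrow{\ \phi_2\ }\cdots\xrightarrow{\ \phi_m\ }V_m,
\]
where $\dim V_s=e_s$ and $\phi_s$ is an $e_{s-1}\times e_s$ matrix acting on row vectors. Fix one such sequence. Let $r_{ij}$ be the rank of its composite $V_i\to V_j$, with $r_{ii}=e_i$. The \mydef{quiver locus} $Q_{\mathbf r}$ is the set of sequences whose composites have ranks at most $r_{ij}$. It is the closure of an orbit of $\Gamma=\prod_s GL(V_s)$, it is Cohen-Macaulay, and
\[
\codim Q_{\mathbf r}=\sum_{i<j}(r_{i,j-1}-r_{ij})(r_{i+1,j}-r_{ij});
\]
see \cite{LM,KMS}. For $1\le s\le m$, let $u^{(s)}$ be the shortest permutation such that
\begin{equation}\label{eq:us}
r_{u^{(s)}}(r_{i,s-1},\,r_{sj})\le r_{ij}\qquad\text{for all }i<s\le j.
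\end{equation}
The proof below shows that these conditions define a matrix Schubert variety, so $u^{(s)}$ is well defined up to trailing fixed points.

The \mydef{Rajchgot index} of $u\in S_N$ is $\raj(u)=\sum_{i=1}^N(N-i+1-l_i)$, where $l_i$ is the length of the longest increasing subsequence of $u$ that starts at $u_i$. The main theorem of \cite{PSW} states that $\deg\G_u(\mathbf x)=\raj(u)$.

\begin{theorem}\label{thm:quiver}
In the standard grading,
\[
\reg\C[Q_{\mathbf r}]=\sum_{s=1}^m\raj(u^{(s)})-\codim Q_{\mathbf r}.
\]
\end{theorem}

\begin{proof}
Give $V_s$ an alphabet $\tau^s$ of $e_s$ variables, so that the entries of $\phi_s$ have characters $\tau^{s-1}_p/\tau^s_q$. By the ratio formula of Knutson, Miller and Shimozono \cite[Theorem~2.7]{KMS}, the multigraded $K$-polynomial of $Q_{\mathbf r}$ is $\K_{v,w}/\K_{v,w'}$. Here $w$ and $w'$ are the Zelevinsky permutations of $Q_{\mathbf r}$ and of the whole space, and $v$ is the block reversal matching the row alphabet $(\tau^0,\ldots,\tau^m)$ with the column alphabet $(\tau^m,\ldots,\tau^0)$.

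Let $\mathbf a$ take the value $m-s$ on $\tau^s$. This is positive for $v$, and it induces the standard grading on $\C[Q_{\mathbf r}]$. Apply both parts of Theorem~\ref{thm:main} to $w$ and to $w'$, and subtract. We find that the standard graded $K$-polynomial of $Q_{\mathbf r}$ has degree $\sum_{s=1}^m\delta_s$, where $\delta_s$ is the degree of the multigraded one in $\tau^0,\ldots,\tau^{s-1}$. Since $Q_{\mathbf r}$ is Cohen-Macaulay, it suffices to show that $\delta_s=\raj(u^{(s)})$.

The degree in $\tau^0,\ldots,\tau^{s-1}$ measures the degree in the entries of $\phi_s$. Up to sign, the Hilbert series of the canonical module $\omega$ of $\C[Q_{\mathbf r}]$ is obtained from that of the ring by inverting the variables \cite[Section~4.4]{BH}. Thus $e_{s-1}e_s-\delta_s$ is the least $\phi_s$-degree in which $\omega$ is nonzero.

Forgetting $\phi_s$ maps $Q_{\mathbf r}$ onto the closure of a $\Gamma$-orbit $O$. Let $X$ be the fiber over a point of $O$. The stabilizer of that point is the automorphism group of a quiver representation, so it is connected. Hence $X$ is irreducible. The action map $\Gamma\times X\to Q_{\mathbf r}$ is a base change of $\Gamma\to\overline O$, so it is smooth, and it commutes with scaling $\phi_s$. Thus $X$ is reduced, and the pullback of $\omega$ agrees with that of the canonical module $\omega_X$, up to a line bundle coming from $\Gamma$. The $\phi_s$-graded pieces of $\omega$ are torsion-free $\C[\overline O]$-modules, so none is killed by this flat pullback. It follows that $\omega_X$ also begins in degree $e_{s-1}e_s-\delta_s$.

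Choose a basis of $V_{s-1}$ adapted to the images of the earlier spaces, and a basis of $V_s$ adapted to the kernels of the maps to the later spaces. Then $X$ is the set of matrices $\phi_s$ whose northwest $r_{i,s-1}\times r_{sj}$ submatrix has rank at most $r_{ij}$, for all $i<s\le j$. Being irreducible and Borel-invariant, it is a rectangular matrix Schubert variety, namely the one given by \eqref{eq:us}. It is Cohen-Macaulay, with $K$-polynomial $\G_{u^{(s)}}(1-t,\ldots,1-t)$ \cite{Fu,KM}. So $\omega_X$ begins in degree $e_{s-1}e_s-\raj(u^{(s)})$, as required.
\end{proof}

\begin{example}
Suppose $r_{ij}=0$ for $j\ge i+2$, so that $Q_{\mathbf r}$ is a variety of complexes. Write $r_s=r_{s-1,s}$, with $r_0=r_{m+1}=0$, and let $h_s=e_s-r_s-r_{s+1}$ be the dimensions of the homology. The fiber $X$ above consists of the $(h_{s-1}+r_s)\times(h_s+r_s)$ matrices of rank at most $r_s$, bordered by zeros. So $\raj(u^{(s)})=\ell(u^{(s)})+r_s\min\{h_{s-1},h_s\}$. Also $\dim X=r_s(h_{s-1}+h_s+r_s)$, while $\dim Q_{\mathbf r}=\sum_s r_s(h_{s-1}+h_s+r_s+r_{s+1})$. Theorem~\ref{thm:quiver} gives
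\[
\reg\C[Q_{\mathbf r}]=\sum_{s=1}^m r_s\big(r_{s+1}+\min\{h_{s-1},h_s\}\big).
\]
For $(e_0,e_1,e_2)=(1,n,1)$ with $n\ge2$ and $r_1=r_2=1$, the locus is the quadric $\sum_i x_iy_i=0$, and the formula returns $1$.
\end{example}

\end{document}
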